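\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\wG}{\widehat\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Cluster Modular Groups of Type $X_6$ and $X_7$\\ and a Triangulation of the Teichm\"uller Space of Genus Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the cluster modular groups of type $X_6$ and $X_7$ coincide with their saturated versions, and we identify them. The group of type $X_7$ is the mapping class group of the six-punctured sphere, and the group of type $X_6$ is the stabilizer of a curve in it. The main step is to prove that the cluster complex of type $X_7$ is an ideal triangulation of the Teichm\"uller space of the closed surface of genus two. We also complete the proof that every cluster modular group of finite mutation type is virtually generated by cluster Dehn twists. In type $X_6$ the index is exactly two.
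\end{abstract}

\section{Introduction and main results}

The \emph{cluster modular group} $\Gamma$ of a quiver consists of the mutation sequences that return to the quiver, taken modulo those that fix the cluster variables \cite{FG}. If one divides only by the elementary relations (involutivity, relabelling, squares and pentagons), one obtains the \emph{saturated cluster modular group} $\wG$, which surjects onto $\Gamma$. The kernel measures the non-standard relations among cluster transformations. It is trivial for most marked surfaces \cite{FST} and for Dynkin and Euclidean quivers \cite{QT}, but not in general.

Among the quivers of finite mutation type, the classes $X_6$ and $X_7$ are the only ones of rank at least three that are attached neither to a marked surface nor to a finite, affine or doubly extended Dynkin diagram. Ishibashi \cite{Ish20} computed finite presentations of the saturated groups $\wG_{X_6}$ and $\wG_{X_7}$. His method does not detect non-standard relations, so it gives $\Gamma_{X_6}$ and $\Gamma_{X_7}$ only as unspecified quotients. Our main results determine all four groups. Let $\Sigma$ be the closed oriented surface of genus two and $\iota$ its hyperelliptic involution.

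\begin{thm}\label{thm:X7}
The map $\wG_{X_7}\to\Gamma_{X_7}$ is an isomorphism, and $\Gamma_{X_7}$ is isomorphic to $\Mod(\Sigma)/\langle\iota\rangle$, the mapping class group of the sphere with six punctures. Thus it is generated by $\sigma_1,\dots,\sigma_5$, subject to the braid relations and
\[
\sigma_1\sigma_2\sigma_3\sigma_4\sigma_5^2\sigma_4\sigma_3\sigma_2\sigma_1=1,\qquad (\sigma_1\sigma_2\sigma_3\sigma_4\sigma_5)^6=1.
\]
\end{thm}

\begin{thm}\label{thm:X6}
The map $\wG_{X_6}\to\Gamma_{X_6}$ is an isomorphism, and $\Gamma_{X_6}$ is isomorphic to the stabilizer in $\Mod(\Sigma)/\langle\iota\rangle$ of a separating curve. It is generated by $s_1,s_2,t_1,t_2,\sigma$, with defining relations
\[
s_1s_2s_1=s_2s_1s_2,\quad [s_i,t_j]=1,\quad (s_1s_2)^3=(t_1t_2)^3,\quad \sigma^2=1,\quad \sigma s_i\sigma=t_i\qquad(i,j=1,2).
\]
\end{thm}

The relation between $X_7$ and genus two was discovered by Chekhov and Shapiro \cite{CS}. They identified the Teichm\"uller space $\T$ of $\Sigma$ with a level set of the Casimir function on the positive cluster Poisson variety. Arthamonov et al.\ \cite{ACD} realized the action of $\Mod(\Sigma)$ by cluster transformations, also at the quantum level. Our description of $\Gamma_{X_7}$ is a sharpening of their results. We prove it directly in $\A$-coordinates, because we need to know every cluster variable. The assertions about the saturated groups require a further ingredient, which we describe next.

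\medskip\noindent{\bf A triangulation of Teichm\"uller space.}
Write $\ell_c\colon\T\to\R_{>0}$ for the hyperbolic length of a curve $c$. For a separating curve $\gamma$, and for a pants decomposition $P=\{c_1,c_2,c_3\}$ by non-separating curves, put
\begin{equation}\label{eq:functions}
A_\gamma=2\cosh(\ell_\gamma/4),\qquad A_P=\Delta(x_1,x_2,x_3),\qquad x_i=2\cosh(\ell_{c_i}/2),
\end{equation}
where $\Delta(x_1,x_2,x_3)=x_1^2+x_2^2+x_3^2+x_1x_2x_3-4$. Let $\C^\circ_{X_7}$ be the cluster complex with the open simplices of infinite link removed.

\begin{thm}\label{thm:tri}
The space $\T$ embeds equivariantly as a hypersurface in the positive cluster $\A$-variety of type $X_7$, and the cluster variables restrict bijectively to the functions \eqref{eq:functions}. For each point $y\in\C^\circ_{X_7}$, with barycentric coordinates $y_A$, the function $\sum_A y_A\log A$ has a unique minimum point $h(y)\in\T$. The map
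\[
h\colon\C^\circ_{X_7}\longrightarrow\T
\]
is an equivariant homeomorphism.
\end{thm}

So $\T$ has an invariant ideal triangulation with only two orbits of $6$-simplices. The model for this statement is Penner's decomposition for punctured surfaces \cite{Pen}. The idea of parametrizing cells by minima of length functions is due to Kerckhoff \cite{Ker92} and Schmutz Schaller \cite{Sch}. Other decompositions in genus two are studied in \cite{ACIS}.

Ishibashi \cite{Ish26} recently proved a Nielsen realization theorem for every finite mutation type except $X_7$, and left that case open. It follows at once from the identification above.

\begin{cor}\label{cor:Nielsen}
Every finite subgroup of $\Gamma_{X_7}$ has a fixed point in the positive $\A$-variety and in the positive $\mathcal X$-variety.
\end{cor}

\begin{proof}
Its preimage in $\Mod(\Sigma)$ is finite, so it fixes a point of $\T$ by \cite{Ker83}. Apply the embedding of Theorem~\ref{thm:tri}, and then the ensemble map, which is equivariant.
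\end{proof}

\noindent{\bf Cluster Dehn twists.}
In \cite{Ish20} it is shown that the groups of type $\widetilde E_6$, $\widetilde E_7$, $\widetilde E_8$, $G_2^{(*,*)}$ and $X_7$ are generated by cluster Dehn twists, and that in type $X_6$ these twists generate a subgroup of index at most two. Virtual generation is expected there for all finite mutation types. Greenberg and Kaufman \cite{GK} have since settled the doubly extended types. We treat the remaining cases and decide the index for $X_6$.

\begin{thm}\label{thm:Dehn}
For every skew-symmetrizable exchange matrix of finite mutation type without frozen vertices, the cluster Dehn twists generate a subgroup of finite index in the cluster modular group. In type $X_6$ this subgroup is $\langle s_1,s_2,t_1,t_2\rangle$, and its index is exactly two.
\end{thm}

\noindent{\bf Organization of the paper.}
Section~\ref{sec:def} fixes definitions and gives a topological criterion for $\wG=\Gamma$. In Section~\ref{sec:X7} we identify $\Gamma_{X_7}$ and the cluster variables. Theorems~\ref{thm:tri} and~\ref{thm:X7} are proved in Section~\ref{sec:tri}, Theorem~\ref{thm:X6} in Section~\ref{sec:X6}, and Theorem~\ref{thm:Dehn} in Section~\ref{sec:Dehn}. We do not use the presentations of \cite{Ish20}.

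\section{Basic definitions}\label{sec:def}

\subsection{Seeds and cluster complexes}

We use the conventions of \cite[Section~2]{Ish20}, without frozen vertices. The exchange matrix is $\ve=(\ve_{ij})$, and a cluster variable means an $\A$-variable. We need the following known facts.
\begin{itemize}
\item[(C1)] A seed is determined by its cluster. Whether a mutation sequence fixes a labelled seed does not depend on the coefficients, and can be tested on the $\A$-variables alone \cite{GSV,CL,Nak}.
\item[(C2)] The clusters containing a given set $S$ of cluster variables are connected by mutations outside $S$ \cite{CL}.
\item[(C3)] There are finitely many clusters if and only if $|\ve_{ij}\ve_{ji}|\le3$ in every seed. In that case the cluster complex is a sphere \cite{FZ,CFZ}.
\end{itemize}
By (C1) we may regard $\Gamma$ as a group of automorphisms of the ambient field that permute the clusters. Every isomorphism between the exchange matrices of two seeds is induced by exactly one element of $\Gamma$.

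The \emph{cluster complex} $\C$ has the cluster variables as vertices and the subsets of clusters as simplices. By (C1) and (C2), the link of a simplex $S$ is the cluster complex of the matrix obtained by deleting $S$ from any seed containing it. We say that $S$ is of \emph{finite type} if it lies in only finitely many clusters. Let $\C^\circ$ be the union of the open simplices of finite type. It is an open, locally compact subset of $\C$.

\subsection{Saturated cluster modular groups}

For a quiver, $\wG$ is the group of mutation loops modulo the relations $\mu_k^2=1$ and $\pi\mu_k\pi^{-1}=\mu_{\pi(k)}$ for permutations $\pi$, together with $\mu_i\mu_j=\mu_j\mu_i$ when $\ve_{ij}=0$ and $\mu_i\mu_j\mu_i\mu_j\mu_i=(i\,j)$ when $\ve_{ij}=\pm1$.

\begin{lem}\label{lem:sat}
If the quiver is of infinite type and $\C^\circ$ is simply connected, then $\wG\to\Gamma$ is an isomorphism.
\end{lem}

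\begin{proof}
The space $\C^\circ$ deformation retracts onto the part $K$ of the barycentric subdivision spanned by the barycentres of simplices of finite type. By (C3), $K$ is a regular cell complex with one cell dual to each such simplex. Its $1$-skeleton is the exchange graph, and its $2$-cells are the squares and pentagons.

A mutation loop that is trivial in $\Gamma$ traces a closed path in the exchange graph. This path contracts in the $2$-skeleton of $K$, so the relations of $\wG$ reduce the loop to a permutation. The permutation fixes a labelled cluster and is therefore the identity.
\end{proof}

\subsection{Cluster Dehn twists}

An element $g\in\Gamma$ of infinite order is a \emph{cluster Dehn twist} if, in some seed, $g^n=((i\,j)\mu_j)^m$ for non-zero integers $m,n$ \cite{Ish19,Ish20}. For even $m$ the right side is $(\mu_i\mu_j)^{m/2}$, so the vertices $i$ and $j$ need not have the same weight.

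\begin{lem}\label{lem:twist}
An element $g\in\Gamma$ of infinite order that fixes all but two variables of some cluster is a cluster Dehn twist.
\end{lem}

\begin{proof}
Let $i,j$ label the two remaining variables. By (C2), $g$ is a word in $\mu_i,\mu_j$, possibly followed by $(i\,j)$. Then $g^2$ is a word of even length in $\mu_i,\mu_j$. It is therefore a power of $\mu_i\mu_j$, and the exponent is non-zero.
\end{proof}

\section{The cluster modular group of type $X_7$}\label{sec:X7}

In this section and the next, $\Gamma=\Gamma_{X_7}$ and $\C=\C_{X_7}$.

\subsection{Generators}

We name vertices by their variables. The initial cluster is $\mathbf t_0=\{u,a_1,b_1,a_2,b_2,a_3,b_3\}$. Its quiver $Q_0$ has the arrows $u\to a_i\Rightarrow b_i\to u$ for $i=1,2,3$, where $\Rightarrow$ is a double arrow. Mutation at $u$ gives the cluster $\mathbf t_1$, in which $u$ is replaced by
\[
w=(a_1a_2a_3+b_1b_2b_3)/u .
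\]
Its quiver $Q_1$ has the arrows $a_i\to w\to b_i$, $a_i\to b_i$, and $b_i\to a_j$ for $i\ne j$. The automorphism group of either quiver is the group $\mathfrak S_3$ permuting the indices. Let $\rho\in\mathfrak S_3$ be the cyclic shift $i\mapsto i+1$.

Mutation at $a_1$ in $\mathbf t_0$ and in $\mathbf t_1$ produces, respectively,
\[
a_1^*=(b_1^2+u)/a_1,\qquad a_1'=(wb_1+b_2b_3)/a_1 .
\]
In the first case the new quiver contains $u\to b_1\Rightarrow a_1^*\to u$ and is otherwise unchanged. In the second case its arrows are
\begin{gather*}
w,b_2,b_3\to b_1,\qquad b_1\to a_1',a_3,a_2,\qquad w\to a_1',\qquad b_2\to a_3,\qquad b_3\to a_2,\\
a_1'\to b_2,b_3,\qquad a_3\to w,b_3,\qquad a_2\to w,b_2 .
\end{gather*}
Hence the following substitutions are elements of $\Gamma$:
\begin{align}
\phi\colon\ (u;a_1,b_1;a_2,b_2;a_3,b_3)&\mapsto(u;b_1,a_1^*;a_2,b_2;a_3,b_3),\label{eq:phi}\\
\psi\colon\ (w;a_1,b_1;a_2,b_2;a_3,b_3)&\mapsto(b_1;w,a_1';b_2,a_3;b_3,a_2).\label{eq:psi}
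\end{align}
The next lemma is essentially contained in \cite{Ish20}.

\begin{lem}\label{lem:gen}
The elements $\rho,\phi,\psi$ generate $\Gamma$. Every cluster is a translate of $\mathbf t_0$ or of $\mathbf t_1$.
\end{lem}

\begin{proof}
Let $H=\langle\rho,\phi,\psi\rangle$. We have $\psi^2(b_1)=(b_1a_1'+a_2a_3)/w=a_1^*$. It follows that on the six variables $a_i,b_i$, the element $\psi^2$ agrees with $\phi$ composed with the transposition $(2\,3)$. These six variables lie in only two clusters, whose quivers are not isomorphic, so the two elements are equal. Hence $H\supset\mathfrak S_3$.

The neighbours of $\mathbf t_0$ are $\mathbf t_1$ and the $\mathfrak S_3$-translates of $\phi^{\pm1}\mathbf t_0$. The neighbours of $\mathbf t_1$ are $\mathbf t_0$ and the $\mathfrak S_3$-translates of $\psi^{\pm1}\mathbf t_1$. The exchange graph is connected, so every cluster lies in $H\mathbf t_0\cup H\mathbf t_1$. Since $Q_0\not\cong Q_1$ and $H$ contains the stabilizer of $\mathbf t_0$, we get $H=\Gamma$.
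\end{proof}

Let $\A^+\cong\R_{>0}^7$ be the positive $\A$-variety; each cluster is a coordinate system on it. Give $u$ degree $2$, and give $a_i$ and $b_i$ degree $1$. Then $w$ has degree $1$, and $\Gamma$ commutes with the corresponding scaling action of $\R_{>0}$ on $\A^+$. Define
\[
V=\frac{\Delta(\hat x_1,\hat x_2,\hat x_3)}{u},\qquad \hat x_i=\frac{a_i^2+b_i^2+u}{a_ib_i}.
\]
The function $V$ is positive and homogeneous of degree $-2$. So $\{V=1\}$ is a smooth hypersurface that meets each scaling orbit exactly once.

\subsection{Hyperbolic geometry}

We recall some standard facts; see \cite{FM}. The quotient $O=\Sigma/\iota$ is a sphere with six cone points of order two, and its Teichm\"uller space is $\T$. The group $M=\Mod(\Sigma)/\langle\iota\rangle$ is the mapping class group of the six-punctured sphere. It has the presentation stated in Theorem~\ref{thm:X7} and acts faithfully on $\T$. Non-separating curves on $\Sigma$ cover arcs between cone points, and their Dehn twists become half twists. Separating curves doubly cover curves with three cone points on each side.

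Fix a simple closed hexagonal path through the cone points of $O$. Its sides lift to six curves on $\Sigma$, whose geodesic representatives cut $\Sigma$ into four convex hexagons. Develop one of them in the hyperboloid model of $\mathbb H^2$, with vertices $v_1,\dots,v_6$ in positive cyclic order. The half-turns $r_i$ about $v_i$ generate the orbifold group, and $r_1r_2\cdots r_6=1$. For $i<j<k$ set
\[
[ijk]=|\tr(r_ir_jr_k)|=2\det(v_i,v_j,v_k).
\]
The second equality is the usual formula for the trace of a product of three traceless matrices; the determinant is positive by convexity.

The element $r_ir_jr_k$ is represented by the simple curve surrounding the triangle $v_iv_jv_k$. Hence $[ijk]=A_\gamma$, where $\gamma$ is the separating curve covering it. The relation $r_1\cdots r_6=1$ gives
\[
[123]=[456],\qquad [234]=[156],\qquad [345]=[126].
\]
Let $P=\{c_1,c_2,c_3\}$ be the pants decomposition covering the sides $v_1v_2$, $v_3v_4$, $v_5v_6$. Define $\Phi\colon\T\to\A^+$ by
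\begin{equation}\label{eq:Phi}
u=A_P,\qquad (a_1,a_2,a_3)=([134],[356],[125]),\qquad (b_1,b_2,b_3)=([234],[456],[126]).
\end{equation}
Shifting the vertices of the hexagon by two steps shifts the index of $a_i$ and $b_i$ by one.

\begin{lem}\label{lem:Phi}
The map $\Phi$ is a diffeomorphism onto $\{V=1\}$. On its image, $a_1^*=[256]$, $w=[135]$ and $a_1'=[235]$.
\end{lem}

\begin{proof}
Let $L_i$ be the line through $v_{2i-1}$ and $v_{2i}$, oriented in this order. Let $h_i=\ell_{c_i}/2$ be the distance between these two points. Cutting $O$ along the three sides gives a pair of pants with boundary lengths $2h_i$. The distance $d$ from $L_1$ to $L_2$ is the length of one of its seams, so
\[
\cosh d\,\sinh h_1\sinh h_2=\cosh h_3+\cosh h_1\cosh h_2 .
\]
It follows that $(2\sinh h_1\sinh h_2\sinh d)^2=\Delta(x_1,x_2,x_3)=u$. Suppose that $v\in L_1$ lies at signed distance $\tau$ from the foot of the common perpendicular. Then
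\begin{equation}\label{eq:cosh}
2\det(v,v_3,v_4)=2\sinh h_2\,\sinh\operatorname{dist}(v,L_2)=2\sinh h_2\sinh d\cosh\tau=\frac{\sqrt u\,\cosh\tau}{\sinh h_1}.
\end{equation}
Let $\tau_1$ be the parameter of $v_1$, and define $\tau_2,\tau_3$ by cyclic symmetry. Then
\[
a_i=\frac{\sqrt u\,\cosh\tau_i}{\sinh h_i},\qquad b_i=\frac{\sqrt u\,\cosh(\tau_i+h_i)}{\sinh h_i}.
\]
The identity $\cosh^2\tau+\cosh^2(\tau+h)+\sinh^2h=2\cosh h\cosh\tau\cosh(\tau+h)$ now gives $\hat x_i=x_i$. Hence $V\circ\Phi=1$.

Up to factors of two, $(h_i,\tau_i)\in(\R_{>0}\times\R)^3$ are Fenchel--Nielsen coordinates for $P$. At any point of $\{V=1\}$ we have $\hat x_i>a_i/b_i+b_i/a_i$. So the equations
\[
2\cosh h_i=\hat x_i,\qquad \cosh h_i+\sinh h_i\tanh\tau_i=b_i/a_i
\]
have a unique solution with $h_i>0$, and it depends smoothly on the point. The quantities $\hat x_i$ and $b_i/a_i$ determine a point of $\{V=1\}$, so this solution is a smooth inverse of $\Phi$.

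The half-turn $r_2r_1r_2$ has its centre on $L_1$, at parameter $\tau_1+2h_1$. We use \eqref{eq:cosh} and the identity $\cosh\tau\cosh(\tau+2h)=\cosh^2(\tau+h)+\sinh^2h$ to obtain
\begin{equation}\label{eq:astar}
a_1^*=|\tr(r_2r_1r_2r_3r_4)|=|\tr(r_2r_6r_5)|=[256].
\end{equation}
The Pl\"ucker relations
\[
[134][235]=[135][234]+[123][345],\qquad [135][256]=[156][235]+[125][356]
\]
therefore read
\[
a_1[235]=[135]\,b_1+b_2b_3,\qquad [135]\,a_1^*=b_1[235]+a_2a_3 .
\]
Multiplying the second by $a_1$ and substituting the first gives $u\,[135]=a_1a_2a_3+b_1b_2b_3$. Thus $w=[135]$, and the first relation gives $a_1'=[235]$.
\end{proof}

From now on we identify $\T$ with $\{V=1\}$.

\begin{prop}\label{prop:iso}
The group $\Gamma$ preserves $\T$, and restriction to $\T$ identifies $\Gamma$ with $M$. The cluster variables restrict bijectively to the functions $A_\gamma$ and $A_P$.
\end{prop}

\begin{proof}
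The half twist $\sigma_i$ along the side $v_iv_{i+1}$ acts on the generators by the Hurwitz move $(r_i,r_{i+1})\mapsto(r_{i+1},r_{i+1}r_ir_{i+1})$. Consider the three mapping classes that replace $(r_1,\dots,r_6)$ by
\begin{align*}
\bar\rho&\colon\ (r_3,r_4,r_5,r_6,r_1,r_2),\\
\bar\phi&\colon\ (r_2,\ r_2r_1r_2,\ r_3,r_4,r_5,r_6),\\
\bar\psi&\colon\ (r_1,r_2,\ r_5,\ r_5r_3r_5,\ r_6,\ r_6r_5r_4r_5r_6).
\end{align*}
The first rotates the hexagon by two steps, and the second is $\sigma_1$. The third is obtained by performing the Hurwitz moves at positions $4$, $3$, $5$. The group they generate contains $\sigma_1,\sigma_3,\sigma_5$, hence $\sigma_4$, hence its conjugate $\sigma_2$. So it is $M$.

By \eqref{eq:Phi} and \eqref{eq:astar}, $\bar\rho$ and $\bar\phi$ act on the coordinates as $\rho$ and $\phi$ do. Under $\bar\psi$, the functions
\[
(w;a_1,b_1;a_2,b_2;a_3,b_3)=([135];[134],[234];[356],[123];[125],[345])
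\]
become the absolute traces of
\[
r_1r_5r_6;\quad r_1r_3r_5,\ r_2r_3r_5;\quad r_4r_5r_6,\ r_1r_2r_5;\quad r_1r_2r_6,\ r_3r_5r_6 .
\]
By Lemma~\ref{lem:Phi} these are $(b_1;w,a_1';b_2,a_3;b_3,a_2)$, in agreement with \eqref{eq:psi}. By Lemma~\ref{lem:gen}, $\Gamma$ therefore preserves $\T$ and induces on it the same group of diffeomorphisms as $M$. This action of $\Gamma$ is faithful, because $\Gamma$ commutes with scaling and $\T$ meets every scaling orbit.

Every cluster variable is a translate of one of $u,w,a_i,b_i$, so it restricts to some $A_\gamma$ or $A_P$. All these functions occur, since $M$ is transitive on the curves $\gamma$ and on the decompositions $P$. The variables of degree one give the functions $A_\gamma$, whose infimum is $2$. Those of degree two give the functions $A_P$, whose infimum is $16$. Variables of the same degree are determined by their restrictions, by homogeneity. Finally, each function determines its curves: they are the ones that must be pinched for it to approach its infimum.
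\end{proof}

\section{The triangulation of Teichm\"uller space}\label{sec:tri}

We use the following results on length functions of measured laminations.
\begin{itemize}
\item[(T1)] Any two points of $\T$ are joined by a Weil--Petersson geodesic. For $\lambda\neq0$, the function $\ell_\lambda$ has positive definite Weil--Petersson Hessian \cite{Wp87,Wp08,Wolf}.
\item[(T2)] Both $\ell_\lambda(p)$ and $d\ell_\lambda(p)$ are continuous in $(\lambda,p)$. The earthquake along $\lambda\ne0$ moves every point of $\T$, and it preserves $\ell_\nu$ whenever $i(\lambda,\nu)=0$ \cite{Ker83,Ker85}.
\item[(T3)] The total length of a filling collection of curves is a proper function on $\T$ \cite{Ker83}.
\end{itemize}

\subsection{Cells of minima}

For $y\in\C$ put $f_y=\sum_Ay_A\log A\colon\T\to\R$. We have
\[
A_P=2+\sum_i2\cosh\ell_{c_i}+\prod_i2\cosh(\ell_{c_i}/2).
\]
So every cluster variable $A$ is a positive sum of exponentials of linear forms in the lengths of its curves. Thus $\log A$ is a convex function of these lengths. Its partial derivatives are positive, and
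\begin{equation}\label{eq:lower}
\log A\ \ge\ \tfrac14\,(\text{total length of the curves of }A).
\end{equation}
By (T1), $f_y$ has at most one critical point, which is then a non-degenerate global minimum.

For a cluster $\mathbf t$, define functions $E^{\mathbf t}_A$ on $\A^+$ by
\[
-d\log V=\sum_{A\in\mathbf t}E_A^{\mathbf t}\,d\log A .
\]
Euler's identity gives $\sum_A\deg(A)E^{\mathbf t}_A=2$. Set
\[
D_{\mathbf t}=\{p\in\T: E^{\mathbf t}_A(p)\ge0\text{ for all }A\in\mathbf t\},
\]
and for $p\in D_{\mathbf t}$ let $y^{\mathbf t}(p)$ be the point of the simplex $\mathbf t$ with coordinates proportional to $E^{\mathbf t}_A(p)$. By Lagrange multipliers and Euler's identity, for $y$ in the simplex $\mathbf t$,
\begin{equation}\label{eq:crit}
df_y(p)=0\quad\Longleftrightarrow\quad p\in D_{\mathbf t}\ \text{ and }\ y=y^{\mathbf t}(p).
\end{equation}

\begin{lem}\label{lem:locfin}
A compact subset of $\T$ meets only finitely many of the sets $D_{\mathbf t}$.
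\end{lem}

\begin{proof}
Suppose that there are distinct clusters $\mathbf t^n$ and points $p_n\in D_{\mathbf t^n}$ with $p_n\to p$. We pass to subsequences freely. By Lemma~\ref{lem:gen}, we may assume that all the clusters are translates of one of them. Their curves can then be labelled $c_1^n,\dots,c_k^n$ so that the intersection numbers $i(c_j^n,c_l^n)$ do not depend on $n$.

Only finitely many curves have length below a given bound at $p$, so we may assume that $\ell_{c_1^n}(p)\to\infty$. The normalized curves $\lambda_j^n=c_j^n/\ell_{c_j^n}(p)$ converge to non-zero measured laminations $\lambda_j$. Since lengths at $p$ are bounded below, $i(\lambda_1,\lambda_j)=0$ for every $j$.

By \eqref{eq:crit}, there are numbers $m_j^n\ge0$ with sum $1$ such that $\sum_jm_j^n\,d\ell_{\lambda_j^n}(p_n)=0$. Let $m_j^n\to m_j$. By (T2), $p$ is a critical point of $F=\sum_jm_j\ell_{\lambda_j}$. By (T1), it is the unique minimum point of $F$. But the earthquake along $\lambda_1$ preserves $F$ and moves $p$, a contradiction.
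\end{proof}

\begin{lem}\label{lem:exist}
The function $f_y$ has a critical point if and only if $y\in\C^\circ$.
\end{lem}

\begin{proof}
Let $S$ be the support of $y$. A critical point lies in $D_{\mathbf t}$ for every $\mathbf t\supset S$. So if one exists, $S$ is of finite type by Lemma~\ref{lem:locfin}.

Conversely, let $S$ be of finite type. Suppose that some curve $c$ has zero intersection with all the curves of $S$. The Dehn twist along $c$ then permutes the finitely many clusters containing $S$. A positive power of it fixes a cluster pointwise and so is trivial in $\Gamma=M$, which is false. Hence the curves of $S$ fill $\Sigma$. By \eqref{eq:lower} and (T3), $f_y$ attains a minimum.
\end{proof}

We have now defined the equivariant map $h\colon\C^\circ\to\T$ of Theorem~\ref{thm:tri}. By the implicit function theorem it is continuous, and smooth on each open simplex. By \eqref{eq:crit} it maps the part of the simplex $\mathbf t$ lying in $\C^\circ$ homeomorphically onto the closed set $D_{\mathbf t}$, with inverse $y^{\mathbf t}$. Lemma~\ref{lem:locfin} then shows that $h$ is proper and has finite fibres.

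\subsection{The map $h$ is a homeomorphism}

\begin{lem}\label{lem:local}
The map $h$ is a local homeomorphism at each point $y\in\C^\circ$ whose support $S$ has at least five elements.
\end{lem}

\begin{proof}
The link of $S$ is empty, a pair of points, a square or a pentagon. For $q\in\T$, let $W_q$ be the quotient of $T_q^*\A^+$ by the span of the covectors $d\log A$, $A\in S$. For a vertex $B$ of the link, let $e_B\in W_q$ be the class of $d\log B$. Each maximal simplex of the link gives a basis of $W_q$. We claim that the cones over the simplices of the link form a complete fan.

If the link is empty, then $W_q=0$. If it is a pair of points or a square, the product of two opposite vertices $B,B'$ is a polynomial in $S$. Then $e_{B'}=-e_B$, and the claim follows.

If the link is a pentagon $B_1,\dots,B_5$, the exchange relations have the form $B_{i-1}B_{i+1}=m_iB_i+m_i'$ with monomials $m_i,m_i'$ in $S$. Writing $e_i=e_{B_i}$, we get
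\[
e_{i-1}+e_{i+1}=\kappa_ie_i,\qquad \kappa_i>0 .
\]
So all the determinants $\det(e_i,e_{i+1})$ and $\det(e_{i-1},e_{i+1})$ have the same sign. The vectors therefore turn in one direction, and any two consecutive angles add up to less than $\pi$. The total angle is less than $5\pi/2$, so it equals $2\pi$. This proves the claim.

Let $U$ be the set of $q\in\T$ with $E_A^{\mathbf t}(q)>0$ for all $A\in S$ and all $\mathbf t\supset S$. It is an open neighbourhood of $h(y)$. For $q\in U$, the class of $-d\log V(q)$ lies in the relative interior of exactly one cone of the fan. By \eqref{eq:crit}, $q$ then has exactly one preimage in the open star of $S$. This preimage equals $y^{\mathbf t}(q)$ on each of the finitely many sets $D_{\mathbf t}\cap U$ with $\mathbf t\supset S$. These sets are closed in $U$ and cover it, so the preimage depends continuously on $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
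It remains to show that $h$ is a homeomorphism. Let $Z\subset\T$ be the image of the union of the simplices of finite type of dimension at most three. It is closed because $h$ is proper. It is also a countable union of smooth images of manifolds of dimension at most three. Since $\T\cong\R^6$, general position shows that $\T\setminus Z$ is simply connected, and that $U\setminus Z$ is connected and dense in $U$ for every connected open set $U$.

Put $Y=\C^\circ\setminus h^{-1}(Z)$. By Lemma~\ref{lem:local}, $h\colon Y\to\T\setminus Z$ is a proper local homeomorphism, hence a covering. The map $h$ sends each open $6$-simplex diffeomorphically onto an open set. So $Y$ meets that simplex in a connected dense subset, and $Y$ is dense in $\C^\circ$. Each open $5$-simplex is of finite type and is embedded as a hypersurface, so it meets $Y$. As the exchange graph is connected, $Y$ is connected. The covering is therefore a homeomorphism.

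The image of $h$ is closed and dense, so $h$ is surjective. Given $p\in\T$, choose disjoint open neighbourhoods of the finitely many points of $h^{-1}(p)$. By properness, their union contains $h^{-1}(U)$ for some open ball $U$ around $p$. The set $h^{-1}(U\setminus Z)\cong U\setminus Z$ is connected, and by density it meets each of these neighbourhoods. Hence there is only one of them. Thus $h$ is a proper continuous bijection, and so a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X7}]
Proposition~\ref{prop:iso} identifies $\Gamma_{X_7}$. Since $\C^\circ\cong\T$ is contractible, Lemma~\ref{lem:sat} gives $\wG_{X_7}=\Gamma_{X_7}$.
\end{proof}

\begin{rem}
The orbifold Euler characteristic gives a numerical check. The subquivers $J$ of finite type in $Q_0$ and $Q_1$ have the types $A_1^k$ ($0\le k\le3$), $A_2$, $A_3$ and $D_4$. Let $N(J)$ be the number of clusters of $J$. The sum of $(-1)^{|J|}/N(J)$ is $1/350$ for $Q_0$ and $-37/700$ for $Q_1$. Adding these and dividing by $|\mathfrak S_3|$ gives $-1/120$, which is indeed $\chi(M)=-3!/6!$.
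\end{rem}

\section{The cluster modular group of type $X_6$}\label{sec:X6}

Deleting $b_3$ from $Q_0$ leaves the quiver $X_6$. Let $\gamma$ be the separating curve with $b_3=A_\gamma$. Then $\C_{X_6}$ is the link of $A_\gamma$ in $\C_{X_7}$.

\begin{lem}\label{lem:stab}
Restriction to the link is an isomorphism $\Stab_M(\gamma)\to\Gamma_{X_6}$.
\end{lem}

\begin{proof}
An element that fixes $A_\gamma$ and acts trivially on its link fixes a cluster pointwise. This proves injectivity.

For surjectivity, let $Q$ be the quiver of a cluster containing $A_\gamma$, and let $Q'$ be obtained by deleting that vertex. It suffices to recover $Q$ canonically from $Q'$, since isomorphisms between such quivers $Q'$ then extend. If $Q'$ has no double arrow, then $Q\cong Q_1$ and all its variables have degree one. Otherwise $Q\cong Q_0$, and the variable of degree two sits at the unique vertex of $Q'$ adjacent to all the others. So $Q'$ determines the degrees. The exchange relations are homogeneous and $\deg A_\gamma=1$, so the missing arrows are given by $\ve_{j\gamma}=-\sum_{k\in Q'}\ve_{jk}\deg k$.
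\end{proof}

\begin{lem}\label{lem:contr}
The space $\C^\circ_{X_6}$ is contractible.
\end{lem}

\begin{proof}
Let $N\subset\C^\circ_{X_7}$ be the set of points whose support contains $A_\gamma$. The vertex $A_\gamma$ is not of finite type, so $N\cong\C^\circ_{X_6}\times(0,1)$. For $\delta>0$, the set $\T_\delta=\{\ell_\gamma<\delta\}$ is contractible, as one sees in Fenchel--Nielsen coordinates.

We first show that $\T_\delta\subset h(N)$ for small $\delta$. Fix $p_0\in\T$, and let $R$ be the largest value of $\log A(p_0)$ for $A\in\mathbf t_0\cup\mathbf t_1$. By equivariance, $\min f_y\le R$ for all $y\in\C^\circ_{X_7}$. Some variable $A$ has $y_A\ge1/7$. By \eqref{eq:lower}, its curves have length at most $28R$ at $h(y)$.

Every cluster variable other than $A_\gamma$ has a curve that crosses $\gamma$. Indeed, distinct separating curves in genus two intersect, and a pants decomposition not containing $\gamma$ crosses it. By the collar lemma, we can choose $\delta$ so that all curves crossing $\gamma$ are longer than $28R$ on $\T_\delta$. Then $h(y)\in\T_\delta$ forces $A=A_\gamma$, and so $y\in N$.

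Now let $K\subset N$ be compact. For $y\in K$ and $0<s\le1$, let $y_s\in N$ be the convex combination of $y$ and the vertex $A_\gamma$, with weights $s$ and $1-s$. Choose $q\in\T$ with $\ell_\gamma(q)=\delta/2$. Since $f_y\geq0$,
\[
(1-s)\log A_\gamma(h(y_s))\le f_{y_s}(h(y_s))\le f_{y_s}(q)\le(1-s)\log A_\gamma(q)+s\max_{z\in K}f_z(q).
\]
For small $s$, it follows that $h(y_s)\in\T_\delta$ for all $y\in K$. So $K$ can be deformed within $N$ into the contractible set $h^{-1}(\T_\delta)$. The manifold $N$ is therefore weakly contractible, hence contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X6}]
Lemmas~\ref{lem:sat}, \ref{lem:stab} and~\ref{lem:contr} give $\wG_{X_6}=\Gamma_{X_6}\cong\Stab_M(\gamma)$.

The image of $\gamma$ cuts the sphere into two discs, each with three cone points. By \cite[Theorem~3.18]{FM}, the subgroup preserving each disc is the quotient of the product of braid groups
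\[
B_3\times B_3=\langle s_1,s_2\rangle\times\langle t_1,t_2\rangle
\]
that identifies the two boundary twists $(s_1s_2)^3$ and $(t_1t_2)^3$. A rotation $\sigma$ of order two exchanges the discs, and we may take $t_i=\sigma s_i\sigma$. The stabilizer is the semidirect product of this subgroup with $\langle\sigma\rangle$, which gives the stated presentation.
\end{proof}

\section{Generation by cluster Dehn twists}\label{sec:Dehn}

In this section we prove Theorem~\ref{thm:Dehn}. The product of the groups of the connected components has finite index in $\Gamma$, so we may assume that the exchange matrix is connected. By the classification \cite{FeST1,FeST2}, it falls into one of the following cases:
\begin{itemize}
\item rank at most two, finite type, or affine type;
\item doubly extended type;
\item type $X_6$ or $X_7$;
\item the matrix of a triangulated surface or orbifold.
\end{itemize}

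\subsection{Type $X_7$ and $X_6$}

The element $\phi$ is a cluster Dehn twist, and it is the half twist $\sigma_1$. Its conjugates generate $M=\Gamma_{X_7}$.

In $\Stab_M(\gamma)=\Gamma_{X_6}$, the half twists $s_i,t_i$ are conjugate to $\phi$, so they are cluster Dehn twists. They generate the subgroup of index two that preserves each side of $\gamma$.

Conversely, let $g\in\Gamma_{X_6}$ be any cluster Dehn twist, with $g^n=((i\,j)\mu_j)^m$. As $g$ has infinite order, $i$ and $j$ are joined by a double arrow. In $\Gamma_{X_7}$, the element $(i\,j)\mu_j$ is then conjugate to $\phi^{\pm1}$. So $g^n$ is a non-zero power of the twist along a non-separating curve $c$. This power fixes $\gamma$, so $c$ is disjoint from $\gamma$. Since $g$ commutes with $g^n$, it fixes $c$, and hence preserves the side of $\gamma$ containing $c$. The subgroup generated by all cluster Dehn twists is therefore $\langle s_1,s_2,t_1,t_2\rangle$.

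\subsection{Rank two, finite, affine and doubly extended types}

In finite type, $\Gamma$ is finite. Otherwise (C3) gives a seed with $|\ve_{ij}\ve_{ji}|\ge4$. The mutation class is finite, so some positive power of $\mu_i\mu_j$ is a mutation loop. This loop has infinite order and is a cluster Dehn twist. The theorem follows whenever $\Gamma$ is virtually cyclic. This is so in rank two, and in affine type by \cite{FSTT,GK}.

For the doubly extended types, including those that are not simply laced, Greenberg and Kaufman \cite{GK} prove that $\Gamma$ is generated by cluster Dehn twists.

\subsection{Surfaces and orbifolds}

For surfaces the result is known \cite{Ish19,Ish20}; the following argument covers orbifolds as well. Let $F$ be the marked surface or weighted orbifold. Punctures count as marked points, but orbifold points do not.

By \cite{FST,FT,FeST3}, cluster variables correspond to tagged arcs and clusters to tagged triangulations. (If $F$ is closed with one puncture, only plain tags occur.) The exchange matrix depends only on the combinatorial type of the triangulation. Let $G$ be the mapping class group fixing the boundary, the punctures and the orbifold points pointwise. Then $G$ maps to $\Gamma$ and has finitely many orbits of clusters. Stabilizers of clusters in $\Gamma$ are finite, so the image of $G$ has finite index.

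The group $G$ is generated by Dehn twists $T_c$ \cite[Chapter~4]{FM}. It suffices to write the image of each $T_c$ as a product of cluster Dehn twists. We may assume that $c$ does not bound a disc with at most one puncture or orbifold point, since then $T_c=1$.

\emph{Case 1: every component of $F\setminus c$ contains a marked point.} This includes all non-separating curves. Push a copy of $c$ to a marked point on each side. The two resulting loops bound an annulus, which we triangulate by two arcs, and we complete to a triangulation of $F$. Here a loop around a single orbifold point is replaced by the pending arc inside it. The twist $T_c$ has an infinite orbit on the arcs crossing the annulus, and it fixes all but two arcs of the triangulation. Lemma~\ref{lem:twist} applies.

\emph{Case 2: $c$ bounds a disc containing two orbifold points and no marked point.} Push $c$ to a marked point outside the disc. The resulting monogon is triangulated by two pending arcs. Again $T_c$ has infinite order in $\Gamma$ and fixes the other arcs of a triangulation, so Lemma~\ref{lem:twist} applies.

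\emph{Case 3: $c$ bounds any other subsurface $F'$ without marked points.} Every boundary component of $F$ carries a marked point, so $c$ is the only boundary component of $F'$. If $F'$ has positive genus, its pure mapping class group is generated by twists along non-separating curves \cite[Section~4.4]{FM}. If $F'$ is a disc, this group is a pure braid group, generated by twists around pairs of orbifold points. In both cases $T_c$ is a product of twists already treated.

This completes the proof of Theorem~\ref{thm:Dehn}.\qed

\end{document}
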